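\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Symplectic flops and Hamiltonian gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\head}[1]{\par\medskip{\bf #1}.}
\newcommand{\pf}{\par\smallskip{\em Proof}. }
\newcommand{\QED}{\ Q.E.D.\par\medskip}

\begin{document}
\maketitle

\section{Introduction}

Namikawa proved in [Na 1] that the two sides of a symplectic flop have a
common locally trivial deformation, and that one side is smooth if the other
is. We give a short proof of this theorem which uses no deformation functor.

A normal complex variety is {\em symplectic} if its regular part carries a
closed non-degenerate 2-form $\omega$ which extends regularly to a
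resolution. The form defines a Poisson bracket on the structure sheaf. Let
$Y$ be an affine symplectic variety, and let
$$ X \stackrel{f}\longrightarrow Y \stackrel{f'}\longleftarrow X' $$
be crepant projective birational morphisms, where $X$ and $X'$ are
$\Q$-factorial with terminal singularities. We put $R=\C[[t]]$, $K=R[1/t]$,
$T_n=\Spec R/t^{n+1}$ and $T_\infty=\Spec R$. The generic point of $T_\infty$
is $\eta$.

\head{Theorem 6} {\em The diagram has a flat deformation
$X_\infty\to Y_\infty\leftarrow X'_\infty$ over $T_\infty$ in which the
deformations of $X$ and $X'$ are locally trivial over every $T_n$, and in
which both arrows are isomorphisms over $\eta$.}

\medskip
A $\C^*$-action on $Y$ is {\em good} if it grades $\cO(Y)$ by non-negative
weights, with only the constants in weight $0$.

\head{Corollary 8} {\em Suppose that $Y$ has a good $\C^*$-action for which
the bracket has weight $-l<0$. Then the diagram has a flat equivariant
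deformation $\cX\to\cY\leftarrow\cX'$ over $\mathbf{A}^1$, where $\cY$ is an
affine Poisson deformation of $Y$, both arrows are isomorphisms over
$t\neq0$, and $\cX$ and $\cX'$ are analytically locally trivial over
$\mathbf{A}^1$ at every point. The same analytic germs occur on $X$, on $X'$
and on each of the affine varieties $Y_t$, $t\ne0$.}

\head{Corollary 9} {\em Let $Y$ be arbitrary. If $X$ is smooth, so is $X'$.
More generally, the same complete local rings occur at the closed points of
$X$ and of $X'$.}

\medskip
These contain Corollaries 30, 25 and 31 of [Na 1], respectively. The last
assertion of Corollary 9 answers the question left open there after
Corollary 30.

The proof in [Na 1] goes through Poisson cohomology, pro-representability and
$T^1$-lifting. The conical case also needs a $\C^*$-action on the universal
deformation and a linearization lemma over a complete local ring; complete
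proofs of these two steps were supplied in [Na 2]. The general case needs
Artin's algebraization theorems, including the one on formal modifications.
We avoid all of this as follows.
\begin{enumerate}
\item We glue trivial deformations by Hamiltonian flows. Local triviality and
the $\C^*$-action can then be read off from the construction.
\item We deform in the direction $c_1(L_1)+\sqrt{-1}\,c_1(L_2)$, with $L_1$
ample on $X$ and $L_2$ ample on $X'$. A proper curve in either generic fiber
has degree zero for both bundles, so one argument treats both sides. This
replaces the smallness of one generic contraction and the $\Q$-factoriality
of the other generic fiber ([Na 1], Proposition 24(b) and Lemma 27).
\item We compare singularities along sections over $T_\infty$, using the
valuative criterion of properness.
\end{enumerate}

The overall strategy is that of Kaledin [Ka 1], who followed Huybrechts' work
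on compact manifolds [Hu]. Twistor deformations, the absence of curves in
their generic fibers, and the agreement of two models outside codimension
three in $Y$ all appear in [Ka 1]. The use of an equivariant resolution for
singular $X$ comes from [Na 1]. Our Proposition 2 is a cocycle version, for
two line bundles, of the main theorem of [Ka 2], whose proof already gives
local triviality; see [Hi] for a Dolbeault analogue. That a suitably general
period excludes curves is familiar from hyperk\"ahler geometry. No result of
these papers is assumed below.

In \S2 we describe the gluing, and in \S3 we prove Theorem 6. The corollaries
are proved in \S4 and \S5, which are independent of each other. An example is
given in \S6. The Appendix, which is not used elsewhere, gives a direct proof
of the local triviality theorem [Na 1, Theorem 17]. We do not treat the
smoothability criterion [Na 1, Corollary 28].

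\section{Poisson deformations by gluing}

(i) {\bf Flows}: Let $V$ be a Poisson variety and $U\subset V$ an open set.
Extend the bracket $R$-bilinearly to $\cO(U)[[t]]$, and put $\partial=d/dt$.
For a pair $g=(g_1,g_2)$ of units of $\cO(U)[[t]]$, define
$$ H_g=g_1^{-1}\{g_1,\cdot\}+\sqrt{-1}\,g_2^{-1}\{g_2,\cdot\}. $$
This is the Hamiltonian vector field of $\log g_1+\sqrt{-1}\log g_2$. It is a
derivation of the product and of the bracket, and $H_{gh}=H_g+H_h$.
Operations on pairs are taken componentwise.

\head{Lemma 1} {\em There is a unique $R$-linear endomorphism $\varphi_g$ of
$\cO(U)[[t]]$ such that $\varphi_g\equiv\mathrm{id} \bmod t$ and
$(\partial-H_g)\varphi_g=\varphi_g\partial$. It is a Poisson automorphism,
and its reduction modulo $t^{n+1}$ depends only on $g \bmod t^n$. Moreover,}
$$ \varphi_g\varphi_h=\varphi_{g*h},\qquad\mbox{where}\quad
g*h:=g\cdot\varphi_g(h). $$

\pf Write $H_g=\sum t^kH_k$, with vector fields $H_k$ on $U$. For
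$a\in\cO(U)$, the series $\varphi_g(a)=\sum a_nt^n$ must be killed by
$\partial-H_g$. This means
\begin{equation}
a_0=a,\qquad (n+1)a_{n+1}=\sum_{k\le n}H_k(a_{n-k}).
\end{equation}
These equations determine $\varphi_g$ and show how it depends on $g$. The
kernel of $\partial-H_g$ is closed under products and brackets, so
$\varphi_g$ preserves both. Finally
$$ \varphi_g\varphi_h\partial=\varphi_g(\partial-H_h)\varphi_h
=(\partial-H_g-H_{\varphi_g(h)})\varphi_g\varphi_h , $$
and uniqueness gives the last formula.\QED

The operation $*$ is the usual composition rule for time-dependent
Hamiltonians. By Lemma 1 it is associative, and $g$ has the inverse
$\varphi_g^{-1}(1/g)$. Thus the pairs of units form a sheaf of groups $G$ on
$V$, acting on $\cO_V[[t]]$. Let $G_n$ be its reduction modulo $t^{n+1}$.
Then $G_0=(\cO_V^*)^2$ with the usual product. For $n\ge1$ and
$a\in\cO_V^{\oplus2}$, both $(1+t^na)*g$ and $g*(1+t^na)$ are congruent to
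$(1+t^na)g$ modulo $t^{n+1}$. Hence we have central extensions
\begin{equation}
0\to\cO_V^{\oplus2}\to G_n\to G_{n-1}\to1 .
\end{equation}

(ii) {\bf Gluing}: Let $L_1,L_2$ be line bundles on $V$. Suppose that
$\{g_{ij}\}$ is a 1-cocycle of $G$, on an affine open cover $\{U_i\}$, which
reduces modulo $t$ to transition functions of $(L_1,L_2)$. Glue the sheaves
$\cO_{U_i}[[t]]$ by the rule $a_i=\varphi_{g_{ij}}(a_j)$. We obtain a formal
Poisson deformation $\{V_n\to T_n\}$ of $V$, which is trivial over each
$U_i$. We call it a {\em twistor deformation} of $(V,L_1,L_2)$. The identity
$g_{ik}=g_{ij}\varphi_{g_{ij}}(g_{jk})$ says that the two components of
$g_{ij}$, read in the $i$-th chart, are transition functions of line bundles
$\cL_1,\cL_2$ on $\{V_n\}$ extending $L_1,L_2$.

\head{Proposition 2} {\em If $H^2(V,\cO_V)=0$, a twistor deformation of
$(V,L_1,L_2)$ exists. If $H^1(V,\cO_V)=0$, any two are isomorphic as formal
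Poisson deformations of $V$.}

\pf By (2), the obstruction to lifting a cocycle from $G_{n-1}$ to $G_n$ is a
\v{C}ech 2-cocycle of $\cO_V^{\oplus2}$. If $H^2(V,\cO_V)=0$, we can
therefore lift step by step on a fixed affine cover.

Now take two cocycles $g,g'$ on a common affine cover. Modulo $t$ we have
$g'_{ij}*c_j=c_i*g_{ij}$ for some $c_i\in G(U_i)$. If this relation holds
modulo $t^n$, its failure modulo $t^{n+1}$ is a 1-cocycle of
$\cO_V^{\oplus2}$. When $H^1(V,\cO_V)=0$, we remove it by multiplying the
$c_i$ by suitable elements $1+t^na_i$. The $c_i$ converge, and the maps
$\varphi_{c_i}$ give the isomorphism.\QED

{\bf Remark 3}. Suppose that $V$ is normal and has a $\C^*$-action for which
the bracket has weight $-l$. Give $t$ weight $l$. If both components of $g$
are homogeneous, then $\varphi_g$ preserves weights by (1). Every line bundle
on $V$ is linearizable [K-K-L-V, 2.4], and $V$ is covered by invariant affine
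open sets [Su]. So we may take the $U_i$ invariant, with homogeneous
generators of $L_1$ and $L_2$. Modulo $t$, the $g_{ij}$ and $c_i$ are
homogeneous, being pairs of units of graded domains. Inductively, the cocycles
met at the $n$-th step above have weight $-nl$, and we bound them by cochains
of that weight. Thus $\{V_n\}$, $\cL_1$ and $\cL_2$ can be taken equivariant,
and so can the isomorphism between two deformations glued from homogeneous
cocycles.

\section{Twistor deformations of symplectic varieties}

We fix signs so that contracting $\omega$ with the vector field $\{a,\cdot\}$
gives $da$. For a smooth symplectic variety $U$, the automorphism $\varphi_g$
acts on the absolute forms
$\Omega^\bullet_U[[t]]\oplus dt\wedge\Omega^\bullet_U[[t]]$. Put
$$ \alpha_g=d\log g_1+\sqrt{-1}\,d\log g_2 , $$
where $d$ includes differentiation in $t$.

\head{Lemma 4} $\varphi_g(\omega)=\omega+dt\wedge\alpha_g$.

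\pf We have $\iota_{H_g}\omega=\alpha_g-\alpha_g(\partial)dt$, and hence
$\alpha_g(H_g)=0$. So the closed form $\sigma=\omega+dt\wedge\alpha_g$ has
zero contraction with $\partial-H_g$. Then $\varphi_g^{-1}(\sigma)$ is closed
and has zero contraction with $\partial$. It therefore involves neither $dt$
nor $t$, and equals its restriction $\omega$ to $t=0$.\QED

Let $f:X\to Y$ be as in \S1. Since $f$ is crepant, $X$ is symplectic. Both
$X$ and $Y$ have rational Gorenstein singularities [Be, 1.3], so
$Rf_*\cO_X=\cO_Y$ and $H^i(X,\cO_X)=0$ for $i>0$.

Take line bundles $L_1,L_2$ on $X$, {\em one of which is ample}, and let
$\{X_n\}$ be their twistor deformation. Put
$A=\varprojlim\Gamma(X_n,\cO)$. As $H^1(X,\cO_X)=0$, this ring is flat over
$R$ and $A/t^{n+1}=\Gamma(X_n,\cO)$. In particular $A/t=\cO(Y)$, and $A$ is
Noetherian. By Grothendieck's existence theorem [EGA III, 5.1.4, 5.4.1,
5.4.5], the system $\{X_n\}$ with $\cL_1,\cL_2$ comes from a unique scheme
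$X_\infty$ projective over $Y_\infty:=\Spec A$. It is flat over $R$, and
$\Gamma(X_\infty,\cO)=A$. Write $X_\eta$ and $Y_\eta$ for the generic fibers.

\head{Proposition 5} {\em The morphism $X_\eta\to Y_\eta$ is an isomorphism.}

\pf (i) Let $\pi:Z\to X$ be the functorial resolution. It is projective, and
every local vector field on $X$ lifts to $Z$ [G-K-K, Corollary 4.7]. By (1),
the automorphisms $\varphi_{g_{ij}}$ lift as well. The form $\omega$ is
regular on $Z$. The cocycle condition and the formula of Lemma 4 hold on a
dense open subset of $Z$, and hence everywhere. So the same gluing produces
deformations $Z_n\to X_n$ of $\pi$. The copies $\omega_i$ of $\omega$ in the
charts of $Z_n$ satisfy $\omega_j-\omega_i=dt\wedge\alpha_{g_{ij}}$.
Therefore
\begin{equation}
dt\wedge\bigl(c_1(\cL_1)+\sqrt{-1}\,c_1(\cL_2)\bigr)=0
\quad\mbox{in } H^1(Z_n,\Omega^2_{Z_n/\C}).
\end{equation}
Here $c_1$ is defined by $d\log$, and we omit pull-backs from the notation.

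Since $H^2(Z,\cO_Z)=0$, an ample line bundle on $Z$ extends to $\{Z_n\}$. The
existence theorem gives a projective morphism $Z_\infty\to X_\infty$. It is
surjective, because $\cO_{X_n}\to\pi_*\cO_{Z_n}$ is injective for all $n$.

(ii) Suppose that the proposition is false. Since $\Gamma(X_\eta,\cO)=A[1/t]$,
the morphism is not finite. So it has a positive-dimensional fiber over some
closed point $y\in Y_\eta$. Let $\Spec B\subset Y_\infty$ be the closure of
$y$. Then $B$ is a Noetherian domain and $B[1/t]$ is a field, which forces
$\dim B\le1$ [A-T]. Hence $B/t$ is finite over $\C$, and by completeness $B$
is finite over $R$.

In the fiber of $Z_\infty$ over $y$, choose an integral curve which is not
contracted in $X_\infty$. Let $S$ be the normalization of its closure. Then
$S$ is projective over $R$, and its generic fiber $C$ is a smooth projective
curve over $K$. One of $\cL_1,\cL_2$ has positive degree on $C$.

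(iii) Let $E$ be the quotient of $\Omega^1_{S/\C}$ by the relations
$da=\partial(a)\,dt$ for $a\in R$. The exact sequence
$$ \cO_S\,dt\to E\to\Omega^1_{S/R}\to0 $$
shows that $E$ is coherent. On $C$ the first arrow is injective, because $C$
is smooth over $K$. Thus $\beta\mapsto dt\wedge\beta$ identifies
$\Omega^1_{C/K}$ with $\wedge^2E|_C$.

The left side of (3) defines a class $c\in H^1(S,\wedge^2E)$. Put
$S_n=S\times_{T_\infty}T_n$. Since $\wedge^2E/t^n$ is a quotient of
$\Omega^2_{S_n/\C}$, pulling (3) back to $S_n$ shows that $c$ vanishes in
$H^1(S,\wedge^2E/t^n)$ for every $n$. By the theorem on formal functions,
$c=0$. Restrict to $C$ and apply the trace $H^1(C,\Omega^1_{C/K})\to K$. We
get
$$ \deg_C\cL_1+\sqrt{-1}\,\deg_C\cL_2=0 . $$
Both degrees are integers, so both vanish. This contradicts (ii).\QED

{\bf Theorem 6}. {\em The diagram $X\to Y\leftarrow X'$ has a flat
deformation $X_\infty\to Y_\infty\leftarrow X'_\infty$ over $T_\infty$, with
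projective arrows, such that $\{X_n\}$ and $\{X'_n\}$ are locally trivial and
$X_\eta\cong Y_\eta\cong X'_\eta$.}

\pf (i) Let $y\in Y$ be a point of codimension at most two. Terminal
varieties are smooth in codimension two [K-M, 5.18]. So over
$\Spec\cO_{Y,y}$ both $X$ and $X'$ are regular, with trivial canonical sheaf.
Both are then the minimal resolution, which is unique [Li, 27.3].

Let $Y^0\subset Y$ be the largest open set over which
$X\dashrightarrow X'$ is an isomorphism. We have shown that its complement
has codimension at least three. Let $W$ be the common preimage of $Y^0$ in $X$
and $X'$. Since $Y$ is Cohen--Macaulay and $Rf_*\cO_X=\cO_Y$,
$$ \Gamma(W,\cO)=\cO(Y),\qquad H^1(W,\cO)=H^1(Y^0,\cO)=0 . $$

(ii) Choose ample line bundles $L_1$ on $X$ and $L'_2$ on $X'$. After
replacing them by powers, $\Q$-factoriality lets us extend $L_1|_W$ to a line
bundle $L'_1$ on $X'$, and $L'_2|_W$ to a line bundle $L_2$ on $X$. Let
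$\{X_n\}$ and $\{X'_n\}$ be the twistor deformations of $(X,L_1,L_2)$ and
$(X',L'_1,L'_2)$. By Proposition 2 they restrict to isomorphic deformations
$\{W_n\}$ of $W$. The restriction maps
$$ \Gamma(X_n,\cO)\to\Gamma(W_n,\cO)\leftarrow\Gamma(X'_n,\cO) $$
are bijective for $n=0$. They are then bijective for all $n$ by induction,
since $H^1(X,\cO)=H^1(X',\cO)=0$. So $X_\infty$ and $X'_\infty$ lie over the
same $Y_\infty$. Proposition 5 applies to each of them.\QED

\section{The case of a good $\C^*$-action}

In this section $Y$ has a good $\C^*$-action, the bracket has weight $-l<0$,
and $t$ has weight $l$. The following fact is well known.

\head{Lemma 7} {\em The action lifts to $X$ and to $X'$.}

\pf Regard prime divisors as valuations of $\C(Y)$. Since $X$ is terminal and
$f$ is crepant, the $f$-exceptional divisors are exactly the exceptional
divisors over $Y$ of discrepancy zero. The divisible group $\C^*$ permutes
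this finite set, so it fixes each member.

Let $D$ be a very ample divisor on $X$. The line bundle $\cO(-f_*D)$ on
$Y_{\rm reg}$ is linearizable, so it has a non-zero homogeneous section.
Moving $D$ in its linear equivalence class, we may thus assume that $-f_*D$
is effective and invariant. Then $\Gamma(X,\cO(D))\subset\C(Y)$ is an
invariant ideal of $\cO(Y)$, and $X$ is its blow-up. The same argument
applies to $X'$.\QED

{\bf Corollary 8}. {\em There is a flat equivariant deformation
$\cX\to\cY\leftarrow\cX'$ of the diagram over $\mathbf{A}^1$ such that:}

(a) {\em $\cY$ is an affine Poisson deformation of $Y$, and both arrows are
isomorphisms over $t\ne0$;}

(b) {\em $\cX$ and $\cX'$ are analytically locally trivial over
$\mathbf{A}^1$, and the same analytic germs occur on $X$, $X'$ and $Y_t$ for
$t\ne0$.}

\pf (i) The open set $W$ is invariant. By Lemma 7 and Remark 3, the
construction in Theorem 6 can be made equivariantly. Let $\cM$ be a power of
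$\cL_1$ such that $H^1(X,\cM^m|_X)=0$ for all $m\ge0$. The rings
$B_n=\bigoplus_{m\geq0}\Gamma(X_n,\cM^m)$ are graded by $m$ and by weight,
and there are exact sequences
$$ 0\to B_0\stackrel{t^n}\longrightarrow B_n\to B_{n-1}\to0 . $$
For fixed $m$ the weights of $B_0$ are bounded below. Since $l>0$, each
bigraded piece of $B_n$ is independent of $n$ for large $n$. Let $B$ be the
direct sum of these stable pieces. Then $B$ is flat over $\C[t]$ and
$B/t^{n+1}=B_n$. By induction on the weight for each $m$, it is generated by
$t$ and homogeneous lifts of finitely many generators of $B_0$.

Put $\cX=\operatorname{Proj}B$, for the grading by $m$, and let $\cY$ be the
spectrum of the part with $m=0$. The ring $\cO(\cY)$ is the Poisson
subalgebra of $A$ spanned by the homogeneous elements. So the same
construction for $X'$ and $\cL'_2$ gives the same $\cY$. The action on $\cY$
is good. Each fiber $Y_t$, $t\neq0$, is a variety, since its coordinate ring
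has a filtration with associated graded ring $\cO(Y)$. Finally, $A$ is the
$t$-adic completion of $\cO(\cY)$, and $X_\infty=\cX\times_{\cY}Y_\infty$ by
uniqueness of algebraization.

(ii) The locus in $\cY$ over which $\cX\to\cY$ is not an isomorphism is
closed and invariant. So each of its components contains the origin. The
generic point of such a component therefore lies in the image of the flat map
$Y_\infty\to\cY$. By Theorem 6 and flat descent, $t$ vanishes at this point.
The same holds for $\cX'$, which proves (a).

(iii) At a closed point $x\in X$, a chart gives
$\hat\cO_{\cX,x}=\hat\cO_{X,x}[[t]]$, with its derivation $\partial$. Hence
the map $\Theta_{\cX}\to\cO_{\cX}$, $\xi\mapsto\xi(t)$, becomes surjective
after completion at $x$. So there is a vector field $\xi$ near $x$ with
$\xi(t)=1$. Its holomorphic flow [Kau] identifies a neighborhood of $x$ with
the product of an open subset of $X^{an}$ and a disc in $\mathbf{A}^1$.

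Every orbit in $\cX$ has a limit point in $X$, because the action on $\cY$ is
good and $\cX\to\cY$ is proper. So the action carries every point of $\cX$
into such a product neighborhood. It also identifies all fibers over $t\ne0$.
This proves (b) for $\cX$, and likewise for $\cX'$.\QED

\section{The general case}

We now drop the assumption that $Y$ has a $\C^*$-action.

\head{Corollary 9} (a) {\em If $X$ is smooth, so is $X'$.}

(b) {\em For each closed point $x'\in X'$ there is a closed point $x\in X$
with $\hat\cO_{X,x}\cong\hat\cO_{X',x'}$, and conversely.}

\pf Let $P^k=\cO_{X\times X}/I_\Delta^{k+1}$ be the sheaf of principal parts
on $X$. Its fiber at a closed point $x$ is $\cO_{X,x}/m_x^{k+1}$.

Let $\sigma$ be a section of $X_\infty\to T_\infty$, with ideal $I_\sigma$.
The $R$-algebra $\cO_{X_\infty}/I_\sigma^{k+1}$ is finite, so it is the limit
of its reductions modulo powers of $t$. We can therefore compute it in a
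chart $\{U\times T_n\}$ containing $\sigma(0)$. In this chart $\sigma$ is the
graph of an arc $\gamma:T_\infty\to U\subset X$, and the algebra is
$\gamma^*P^k$. The same applies to $X'$.

Let $\sigma'$ be the section of $X'_\infty$ given in some chart by the
constant arc at $x'$. Since $X'_\eta\cong X_\eta$ and $X_\infty\to Y_\infty$
is proper, $\sigma'(\eta)$ extends to a section $\sigma$ of $X_\infty$. Let
$\gamma$ be its arc. The two sections have the same infinitesimal
neighborhoods over $\eta$. So for all $k$ we have isomorphisms of
$K$-algebras
\begin{equation}
\gamma^*P^k\otimes_RK\;\cong\;(\cO_{X',x'}/m_{x'}^{k+1})\otimes_{\C}K .
\end{equation}
If $X$ is smooth, the left side has dimension $1+\dim X$ for $k=1$. Hence
$\dim m_{x'}/m_{x'}^2=\dim X'$. This proves (a).

For (b), let $F\subset U$ be the closure of $\gamma(\eta)$. For each $k$, the
isomorphism (4) is defined over a finitely generated $\cO(F)$-subalgebra of
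$K$. Specializing, we find that the set $J_k$ of isomorphisms
$\cO_{X,x}/m_x^{k+1}\cong\cO_{X',x'}/m_{x'}^{k+1}$ is non-empty for all
closed points $x$ in a dense open subset of $F$. As $\C$ is uncountable, one
point $x$ works for all $k$. Each $J_k$ is a torsor under the algebraic group
$\operatorname{Aut}(\cO_{X,x}/m_x^{k+1})$. So the images of the maps
$J_j\to J_k$ are closed, and they stabilize as $j$ grows. Hence
$\varprojlim J_k\ne\emptyset$. The converse follows by symmetry.\QED

\section{An example}

{\bf Example 10}. Cover $X=T^*\mathbf{P}^1$ by $U_0=\Spec\C[x,y]$ and
$U_1=\Spec\C[x^{-1},x^2y]$, with $\omega=dy\wedge dx$ and $\{x,y\}=1$. Take
$g=g_{01}=(x,1)$. Then $H_g=x^{-1}\partial/\partial y$, and
$$ \varphi_g(x)=x,\qquad\varphi_g(y)=y+t/x,\qquad
\varphi_g(\omega)=\omega+dt\wedge dx/x . $$
The functions $a=y$, $b=xy$ and $c=x^2y+tx$ of the first chart are global,
and they satisfy $ac=b(b+t)$. We recover the simultaneous resolution of the
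$A_1$-singularity.

\section{Appendix}

A similar direct argument proves Theorem 17 of [Na 1]. Let $S$ be a local
Artinian $\C$-algebra with residue field $\C$. In this section all forms are
relative to $S$. The lemma is an infinitesimal form of Moser's argument [Mo].

\head{Lemma (A.1)} {\em Let $M$ be a complex manifold with $H^1(M,\cO)=0$,
and let $M_S$ be a deformation of $M$ over $S$. Let $\theta_S$ be a 1-form on
$M_S$, with restriction $\theta$ to $M$, such that $\omega=d\theta$ is
non-degenerate. Then $M_S$ has a trivialization in which $\theta_S-\theta$ is
exact.}

\pf Take $0\ne\epsilon\in m_S$ with $\epsilon m_S=0$. By induction on the
length of $S$, we have such a trivialization modulo $\epsilon$. Global
functions lift to $M_S$, so after subtracting an exact form we may assume
$\theta_S\equiv\theta \bmod\epsilon$. Lift the trivialization over Stein open
sets $M_i$. In these charts $\theta_S=\theta+\epsilon\beta_i$, and the
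transition maps are $1+\epsilon\xi_{ij}$ for a cocycle of vector fields
$\xi_{ij}$. By Cartan's formula,
$$ \beta_i-\beta_j=\iota_{\xi_{ij}}\omega+d(\theta(\xi_{ij})). $$
The cocycle $\theta(\xi_{ij})$ is a coboundary. Hence so is
$\iota_{\xi_{ij}}\omega$, and so is $\xi_{ij}$. The trivialization therefore
lifts globally, and $\theta_S=\theta+\epsilon\beta$. Now apply
$1+\epsilon\xi$, where $\iota_\xi\omega=-\beta$. This turns $\theta_S$ into
$\theta+\epsilon\,d(\theta(\xi))$.\QED

{\bf Theorem (A.2)}. {\em Let $X$ be a symplectic variety with terminal
singularities, projective and birational over a normal affine variety $Y$. If
$X^{an}$ is $\Q$-factorial, then every Poisson deformation $X_S$ of $X$ over
$S$ is locally trivial as a flat deformation.}

\pf Put $U=X^{an}_{\rm reg}$. Its complement has even-dimensional components
[Ka 3, Theorem 2.3], and hence codimension at least four. As $X$ is
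Cohen--Macaulay, $H^i(V,\cO)=H^i(V\cap U,\cO)$ for $i\le2$ and every open
$V\subset X^{an}$ [Sc]. By Grauert--Riemenschneider vanishing we get
$H^2(U,\cO)=0$. So $H^2(U,S)$ is spanned by Chern classes of line bundles.

A line bundle on $U$ extends to a reflexive coherent sheaf on $X^{an}$, since
the complement has codimension at least three [F-G], [Si]. This sheaf has a
non-zero section because $Y^{an}$ is Stein. So it comes from a Weil divisor,
and some reflexive power of it is invertible. Consequently
$H^2(U,S)\to H^2(V\cap U,S)$ is zero for every contractible Stein open set
$V$. (This step is as in [Na 1, Lemma 18].)

Put $M=V\cap U$, and let $\mathcal{Z}^1$ be the sheaf of closed 1-forms on
the smooth part of $X_S^{an}$. By the Poincar\'e lemma, the symplectic form
$\omega_S$ defines a class in $H^1(M,\mathcal{Z}^1)$, which vanishes exactly
when $\omega_S$ is exact on $M$. Since $H^1(M,\cO)=0$, this group injects
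into $H^2(M,S)$. The image of the class is restricted from $U$, so it is
zero. Lemma (A.1) now trivializes $X_S^{an}$ over $M$. By normality and
flatness, the structure sheaf over $V$ is the direct image of that over $M$.
So $X_S^{an}$ is trivial over $V$.

Finally, on an affine open subset of $X$, the obstruction to lifting a
trivialization from $S/\epsilon$ to $S$ is a section of the coherent sheaf
$T^1_X$. Every infinitesimal automorphism of a trivial deformation is the
exponential of a derivation, and hence lifts. So this section vanishes on each
small $V$, and it is zero. By induction, $X_S$ is trivial over every affine
open set.\QED

\end{document}
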